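\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\title{Rational products with the plane\\ are uniformly rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a nonsingular complex variety $X$, we give a short proof that $X\times\C^2$ is uniformly rational as soon as it is rational. This contains a theorem of Banecki, in which $X\times\C$ is assumed to be rational.
\end{abstract}

\section{Introduction}
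All varieties below are complex, irreducible and quasi-projective. If $z=(z_1,\dots,z_m)$ is algebraically independent over a field $k$, we write $k[z]_{(z)}$ for the localisation of $k[z]$ at the ideal $(z_1,\dots,z_m)$. Thus $\C[z]_{(z)}$ is a copy of the local ring $\OO_{\C^m,0}$.

\begin{defi}
A variety $Y$ of dimension $m$ is \emph{uniformly rational} if it is covered by Zariski open sets isomorphic to Zariski open subsets of $\C^m$. Equivalently, $\OO_{Y,y}\cong\OO_{\C^m,0}$ as $\C$-algebras for all $y\in Y$.
\end{defi}

Such a variety is nonsingular and rational. Gromov \cite[Sec.~3.5]{Gromov} asked about the converse:
\begin{que}
Is every nonsingular rational variety uniformly rational?
\end{que}

As far as we know, this remains unsettled. Uniform rationality is preserved by blowups with nonsingular centres \cite{Gromov,BHSV,BB}, and Banecki \cite{BanRetract} answered the analogous question for retract rationality in the affirmative. He then obtained a stable version:
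\begin{thm}[{\cite[Theorem 1.6]{Ban}}]\label{thm_Banecki}
If $X$ is a nonsingular variety and $X\times\C$ is rational, then $X\times\C^2$ is uniformly rational.
\end{thm}

His proof combines a study of blowups with singular centres and Mella's theorem on the Cremona equivalence of cones \cite{Mella}. We give a proof which needs neither, and which works under a weaker hypothesis:
\begin{thm}\label{main_thm}
If $X$ is a nonsingular variety and $X\times\C^2$ is rational, then $X\times\C^2$ is uniformly rational.
\end{thm}

Theorem \ref{thm_Banecki} follows, since rationality of $X\times\C$ implies that of $X\times\C^2$. For stably rational varieties we get:
\begin{cor}
For a nonsingular variety $X$ and $m\geq2$, the product $X\times\C^m$ is uniformly rational if and only if it is rational.
\begin{proof}
Apply Theorem \ref{main_thm} to $X\times\C^{m-2}$.
\end{proof}
\end{cor}

The general plan, to start from a birational map which behaves well along a zero section and then to rescale the fibres, is Banecki's. So are the clearing of denominators and the approximation by a graph in Section \ref{sec_reduction}; compare \cite[Lemma 3.1 and Proposition 2.4]{Ban}. The two facts in Section \ref{sec_local} are versions of \cite[Lemma 2.1 and Observation 3.2]{Ban}, which go back to \cite{BanRetract}. Lemma \ref{lem_exchange} is a form of the theorem of Mella and Polastri \cite{MP} that birational embeddings of codimension at least two are Cremona equivalent. Changing one coordinate at a time is the known method for that result; see also \cite[Theorem 2.5]{CCMRZ}.

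The simplification has two sources. First, we work along $X\times\{0\}\subset X\times\C^2$ instead of a divisor. In codimension two, the birational map we need comes from the primitive element theorem. Second, after a single rescaling we can write down local coordinates explicitly, and they are verified by reducing modulo one function. Apart from textbook facts, everything we use is proved below.

\section{Coordinates in local rings}\label{sec_local}
We begin with a lemma on generic projections, which will be applied twice.
\begin{lem}\label{lem_projection}
Let $D\neq0$ be a quotient of $\C[w]_{(w)}$, where $w=(w_1,\dots,w_N)$. Suppose that $\dim D<m\leq N$ and that the maximal ideal of $D$ can be generated by $m$ elements. Then, after a linear change of $w$, the homomorphism
\[
B:=\C[w_1,\dots,w_m]_{(w_1,\dots,w_m)}\longrightarrow D
\]
is onto.
\begin{proof}
Let $Z\subset\C^N$ be the subscheme defined by the kernel of $\C[w]\to D$. Then $\OO_{Z,0}=D$ and all components of $Z$ contain $0$, so $\dim Z<m$ and $\dim T_0Z\leq m$. Consider the lines through $0$ which lie in $T_0Z$ or meet the projective closure $\overline Z$ away from $0$. They form a constructible subset of $\mathbb P^{N-1}$ of dimension less than $m$. In generic linear coordinates, none of them lies in $\{w_1=\dots=w_m=0\}$.

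The projection $(w_1,\dots,w_m):Z\to\C^m$ is then finite, because its centre misses $\overline Z$, and its fibre over $0$ is the reduced point $0$. In other words, $M:=\OO(Z)\otimes_{\C[w_1,\dots,w_m]}B$ is a finite $B$-module with $M/(w_1,\dots,w_m)M=\C$. By Nakayama's lemma, $B\to M$ is onto. Hence $M$ is local, so it equals its localisation at the origin, which is $D$.
\end{proof}
\end{lem}

The local ring of affine space will be recognised by the following standard criterion.
\begin{obs}\label{obs_parameters}
Let $Q$ be the local ring of a nonsingular point of an $N$-dimensional variety. If $z_1,\dots,z_N$ generate the maximal ideal of $Q$, and $\C(z)$ is the fraction field of $Q$, then $Q=\C[z]_{(z)}$.
\begin{proof}
The ring $Q$ and its subring $S:=\C[z]_{(z)}$ have the same completion $\C[[z]]$. Write an element of $Q$ as $a/b$ with $a,b\in S$. By faithful flatness of the completion, $a\in b\,\C[[z]]\cap S=bS$.
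\end{proof}
\end{obs}

\section{Reduction to the existence of an adapted chart}\label{sec_reduction}
Here we show that a suitable birational map along $X\times\{0\}$ yields coordinates at a given point. For the rest of the paper, $x_0$ is a point of a nonsingular variety $X$ of dimension $n\geq1$. Put $A:=\OO_{X,x_0}$, with maximal ideal $\m$ and fraction field $K$. If $t=(t_1,t_2)$ are the coordinates on $\C^2$, then
\[
R:=K[t]_{(t)}
\]
is the local ring of $X\times\C^2$ at the generic point of $X\times\{0\}$. For $\varphi\in R$, let $\bar\varphi\in K$ be its value at $t=0$.

\begin{defi}
A tuple $w=(w_1,\dots,w_{n+2})$ of elements of $R$ is a \emph{chart} if every element of $R$ has the form $a/b$ with $a,b\in\C[w]$ and $\bar b\neq0$. A chart is \emph{adapted} to $x_0$ if all $\bar w_i$ lie in $\m$ (so that $\C[w]_{(w)}\subset R$) and $\varphi\mapsto\bar\varphi$ maps $\C[w]_{(w)}$ onto $A$.
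\end{defi}

Any chart satisfies $\C(w)=K(t)$ and $\C(\bar w)=K$; in particular the $w_i$ are algebraically independent. Geometrically, a chart is a birational map $X\times\C^2\dashrightarrow\C^{n+2}$ which is an isomorphism at the generic point of $X\times\{0\}$. It is adapted if its restriction to $X\times\{0\}$ extends to an embedding of germs $(X,x_0)\hookrightarrow(\C^{n+2},0)$. The map itself need not be defined at $(x_0,0)$.

\begin{thm}\label{thm_reduction}
If there is a chart adapted to $x_0$, then $\OO_{X\times\C^2,(x_0,0)}\cong\OO_{\C^{n+2},0}$.
\begin{proof}
Let $w$ be such a chart and put $P:=\C[w]_{(w)}$. The local rings $P$ and $A$ are regular of dimensions $n+2$ and $n$, so the kernel of $P\to A$ has two generators $f_1,f_2$. As $w$ is a chart, they also generate the maximal ideal of $R$. Their linear terms in $t$ therefore form a basis of $Kt_1+Kt_2$. We rename this basis $t_1,t_2$, which changes neither $R$ nor the map $\varphi\mapsto\bar\varphi$. Now $f_j-t_j\in(t)^2R$.

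Choose $b\in A[t]$ with $h:=\bar b\neq0$ such that all $bw_i$ and $bf_j$ lie in $A[t]$. Multiplying $b$ by a nonzero element of $\m$, we may assume that $h\in\m$. We have
\begin{equation}\label{eq_denominator}
b-h\in(t)A[t],\qquad b(w_i-\bar w_i)\in(t)A[t],\qquad b(f_j-t_j)\in(t)^2A[t].
\end{equation}
Set
\[
s_j:=t_j/h^2,\qquad Q:=A[s_1,s_2]_{(\m,s_1,s_2)},
\]
and let $\n$ be the maximal ideal of $Q$. Since $s_1,s_2$ are algebraically independent over $K$, we have $Q\cong\OO_{X\times\C^2,(x_0,0)}$. The fraction field of $Q$ is $K(t)=\C(w)$. By Observation \ref{obs_parameters}, it is enough to find $n+2$ generators of $\n$ which also generate this field.

\begin{claim}\label{claim_congruences}
We have $P\subset Q$, and
\[
\varphi\in\bar\varphi+h\n\quad(\varphi\in P),\qquad f_j/h^2\in s_j+hQ\quad(j=1,2).
\]
\begin{proof}
As $t_j\in h^2\n$, the first relation in \eqref{eq_denominator} shows that $b/h$ is a unit of $Q$. The other two then give $w_i-\bar w_i\in h\n$ and $f_j-h^2s_j\in h^3Q$. The latter is the assertion about $f_j$. The former gives $\varphi\in\bar\varphi+h\n$ for every polynomial $\varphi\in\C[w]$. If $\varphi$ has a nonzero constant term, then $\bar\varphi$ is a unit of $A$, so $\varphi$ is a unit of $Q$. Hence $P\subset Q$, and the congruence passes to fractions.
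\end{proof}
\end{claim}

The ring $A/h^3A$ is a quotient of $P$ of dimension $n-1$, and its maximal ideal has $n$ generators. By Lemma \ref{lem_projection}, after a linear change of $w$ (which leaves $P$, $Q$ and the $f_j$ as they are), the subring
\[
B:=\C[w_1,\dots,w_n]_{(w_1,\dots,w_n)}\subset P
\]
maps onto $A/h^3A$. Consequently
\begin{equation}\label{eq_m}
\m=(\bar w_1,\dots,\bar w_n,h)A,
\end{equation}
and there are $H,p_1,p_2\in(w_1,\dots,w_n)B$ with
\[
\bar H\equiv h,\qquad \bar p_j\equiv\bar w_{n+j}\pmod{h^3A}.
\]
Then $\bar H/h$ is a unit of $A$, so by Claim \ref{claim_congruences} $H/h$ is a unit of $Q$. Define
\[
v_j:=\frac{w_{n+j}-p_j}{H^2}\qquad(j=1,2).
\]
Since $H,p_1,p_2$ depend only on $w_1,\dots,w_n$, we have $\C(w_1,\dots,w_n,v_1,v_2)=\C(w)$.

\begin{claim}\label{claim_parameters}
The elements $w_1,\dots,w_n,v_1,v_2$ lie in $Q$ and generate $\n$.
\begin{proof}
The kernel of $P\to A/h^3A$ is $(f_1,f_2,H^3)$, so
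\[
w_{n+j}-p_j=c_{j1}f_1+c_{j2}f_2+d_jH^3\qquad(j=1,2)
\]
with $c_{jk},d_j\in P$. At $w=0$, the two left-hand sides have independent differentials, while $f_1,f_2$ vanish and $H^3$ vanishes to order at least three. Hence the matrix $(c_{jk})$ is invertible over $P$, and so over $Q$. Dividing by $H^2$ and using Claim \ref{claim_congruences}, we find that $v_j\in Q$ and
\[
v_j\equiv(h/H)^2(c_{j1}s_1+c_{j2}s_2)\pmod{hQ}.
\]
Thus $(h,v_1,v_2)Q=(h,s_1,s_2)Q$. Moreover $h\in HQ\subset(w_1,\dots,w_n)Q$, and $w_i\equiv\bar w_i\pmod{hQ}$. Therefore
\begin{align*}
(w_1,\dots,w_n,v_1,v_2)Q&=(w_1,\dots,w_n,h,v_1,v_2)Q\\
&=(\bar w_1,\dots,\bar w_n,h,s_1,s_2)Q,
\end{align*}
and the last ideal is $\n$ by \eqref{eq_m}.
\end{proof}
\end{claim}

Observation \ref{obs_parameters} now gives $Q\cong\OO_{\C^{n+2},0}$.
\end{proof}
\end{thm}

\section{On exchanging coordinates}
It remains to produce an adapted chart. A chart has $n+2$ coordinates, whereas $n+1$ functions suffice to generate $K$. We use the spare coordinate to replace the others one by one.

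\begin{lem}\label{lem_exchange}
Let $K=\C(y_1,\dots,y_{n+1})$, with $y_1,\dots,y_n$ algebraically independent. If a chart exists, then there is one with $\bar w=(y_1,\dots,y_{n+1},0)$.
\begin{proof}
Invertible $\C$-linear changes take charts to charts. We need one more operation:
\begin{itemize}
\item[$(*)$] If $\bar w_1,\dots,\bar w_{n+1}$ generate $K$, then by changing only $w_{n+2}$ we can obtain a chart in which $\bar w_{n+2}$ is any given $y\in K$.
\end{itemize}
Indeed, write $y-\bar w_{n+2}=\bar a/\bar b$ with $a,b\in\C[w_1,\dots,w_{n+1}]$ and $\bar b\neq0$, and add $a/b$ to $w_{n+2}$. The ring $\C[w][1/b]\subset R$ does not change, so the result is a chart.

Suppose that a chart satisfies $\bar w_i=y_i$ for $1\leq i\leq j$, where $0\leq j\leq n$. The $\bar w_i$ generate $K$, and the first $j$ of them are algebraically independent. After permuting $w_{j+1},\dots,w_{n+2}$, we may thus assume that $\bar w_1,\dots,\bar w_n$ is a transcendence basis of $K$. By the primitive element theorem, $\bar w_{n+1}+c\bar w_{n+2}$ generates $K$ over $\C(\bar w_1,\dots,\bar w_n)$ for all but finitely many $c\in\C$. For such a $c$, replace $w_{n+1}$ by $w_{n+1}+cw_{n+2}$, use $(*)$ to arrange $\bar w_{n+2}=y_{j+1}$, and swap $w_{n+2}$ with $w_{j+1}$. Now $\bar w_i=y_i$ for $1\leq i\leq j+1$.

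By induction we reach a chart with $\bar w_i=y_i$ for $1\leq i\leq n+1$. A last use of $(*)$ makes $\bar w_{n+2}=0$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The case of a point is trivial, so let $n=\dim X\geq1$. Some nonempty open subset of $X\times\C^2$ is isomorphic to an open subset of $\C^{n+2}$. After a translation of $\C^2$ it meets $X\times\{0\}$, and then the components of the isomorphism form a chart.

Fix $x_0\in X$. The germ $(X,x_0)$ embeds in $\C^{n+1}$ (compare \cite[Proposition 2.1]{BHSV}): writing $A$ as a quotient of $\OO_{\C^N,0}$ with $N>n$ and applying Lemma \ref{lem_projection} with $m=n+1$, we get a surjection $\OO_{\C^{n+1},0}\to A$. The images $y_1,\dots,y_{n+1}\in\m$ of the coordinates generate $K$, and we order them so that the first $n$ are algebraically independent. Lemma \ref{lem_exchange} gives a chart with $\bar w=(y_1,\dots,y_{n+1},0)$, which is adapted to $x_0$.

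By Theorem \ref{thm_reduction}, $\OO_{X\times\C^2,(x_0,0)}\cong\OO_{\C^{n+2},0}$. Since $x_0$ was arbitrary, translations of $\C^2$ give the same conclusion at every point of $X\times\C^2$.
\end{proof}

\end{document}
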